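\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb,10pt]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm,bm,braket,hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Sharp speed limits for Heisenberg-limited and GHZ states
in nonlinear collective-spin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-axis twisting of strength $\chi$ turns $N$ aligned spins into a Greenberger-Horne-Zeilinger (GHZ) state in time $\pi/(2\chi)$. A time of order $\ln N/(N\chi)$ was recently proved sufficient when one qubit and two large registers can be addressed separately. We show that no addressing is needed, and we determine the optimal constant. We allow any time-dependent quadratic collective interaction of twisting strength at most $\chi$, together with arbitrary global rotations, for a time $c\ln N/(N\chi)$. As $N\to\infty$, the best GHZ fidelity tends to $1/2$ for $c<2$ and to $1$ for $c>2$. The best quantum Fisher information, divided by $N^2$, tends to $0$ for $c<1$ and to $1$ for $c>1$. The full Heisenberg limit is therefore reached in half the time needed for a GHZ state. All results are proved analytically.
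\end{abstract}

\maketitle

\section*{Glossary}

\begin{itemize}
\item[] \textbf{Coherent spin state (CSS)}: The state $\ket{\mathbf m}$ in which each spin points along the unit vector $\mathbf m$.
\item[] \textbf{GHZ state}: The superposition $(\ket{\uparrow\cdots\uparrow}+\ket{\downarrow\cdots\downarrow})/\sqrt2$.
\item[] \textbf{Twisting strength}: Largest minus smallest eigenvalue of the coefficient matrix of a quadratic collective interaction.
\item[] \textbf{OAT, TAT, TNT}: One-axis twisting $\chi J_z^2$, two-axis twisting $\frac{\chi}{2}(J_x^2-J_y^2)$, and twist-and-turn $\chi J_z^2+\Omega J_x$. Each has twisting strength $\chi$.
\item[] \textbf{Quantum Fisher information (QFI)}: For a pure probe rotated about $z$, the quantity $F_Q=4(\Delta J_z)^2$. Its maximum, $N^2$, is the Heisenberg limit.
\item[] \textbf{Weyl algebra}: The complex polynomials in two quadratures with $[\hat q,\hat p]=i$.
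\end{itemize}

\section{Introduction}

An entangled spin sensor has to be prepared before it decoheres, so the preparation time is as important as the final precision. The standard collective route to a GHZ state is OAT for a time $\pi/(2\chi)$~\cite{KU,APS,MS}. A recent tutorial reviews this route, along with TAT and TNT, and identifies the competition between correlation growth and decoherence as a main obstacle in solids~\cite{Ho}.

Faster routes use an unstable point of the mean-field flow, which stretches a CSS across the Bloch sphere in a time of order $\ln N/(N\chi)$~\cite{Micheli,Munoz}. Zhang, Hu, and Liu obtained GHZ-like states on this scale from a Floquet-engineered cubic interaction~\cite{ZHL}. These states have large QFI, but they are not known to approach the GHZ state. Numerically optimized global fields give high GHZ fidelity for $N\le2000$, with durations $\chi T\propto N^{-2/3}$~\cite{WL}.

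More is known when spins can be addressed separately. Yin proposed a GHZ encoding in time $O(\ln^2N/N)$ with numerically high fidelity, and gave the lower bound $\Omega(\ln N/N)$~\cite{Yin1}. He later proved that time $N^{-1+\delta}$ suffices if multibody interactions are allowed~\cite{Yin2}. Shou, Mooney, Upadhyaya, and Gorshkov then reached time $O(\ln N/N)$ and fidelity $1-o(1)$ with two-body interactions~\cite{Shou}. Their protocol uses a control qubit, two separately driven registers, and quantum signal processing. Lieb-Robinson arguments also limit the growth of the QFI~\cite{Chu,Flores}. These results fix orders of magnitude. They do not decide whether a single, globally driven ensemble can reach the GHZ state equally fast, or what its minimal time is.

Here we answer both questions. The minimal time is $(2+o(1))\ln N/(N\chi)$. At equal pair coupling, this is asymptotically at least three times shorter than the protocol of Ref.~\cite{Shou}. It is also twice the minimal time for reaching $F_Q=(1-o(1))N^2$, so the matching lower bound cannot follow from QFI growth alone.

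We first define the model and state the result. We then prove the speed limits and construct a sequence that attains them. The last sections discuss sensing, compare protocols, and list limitations.

\section{Overview of collective control}

\subsection{Collective spin and twisting strength}

Let $J_\alpha=\frac12\sum_i\sigma^{(i)}_\alpha$. The ensemble starts in a CSS and evolves under
\begin{equation}
H(t)=\sum_{\alpha,\alpha'}\chi_{\alpha\alpha'}(t)J_\alpha J_{\alpha'}+\bm\Omega(t)\cdot\mathbf J .
\label{eq:H}
\end{equation}
The real symmetric matrix $\chi_{\alpha\alpha'}(t)$ has twisting strength at most $\chi$. Opatrn\'y showed that this quantity sets the maximal squeezing rate in the Gaussian regime~\cite{Opatrny}. The field $\bm\Omega$ is unrestricted, and global rotations take no time. The state stays in the Dicke sector $j=N/2$.

Since $\mathbf J^2$ is constant, we may subtract the middle eigenvalue from $\chi_{\alpha\alpha'}$. The interaction is then a convex combination of terms $\pm\chi(\mathbf e\cdot\mathbf J)^2$ with unit vectors $\mathbf e$. By the Trotter formula, Eq.~\eqref{eq:H} is thus equivalent to OAT of reversible sign combined with global pulses. Interactions of fixed sign are treated in Sec.~\ref{sec:sensing}.

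\subsection{Two time thresholds}

\begin{theorem}
Fix $c>0$ and let $T=c\ln N/(N\chi)$. With suprema taken over all controls in Eq.~\eqref{eq:H},
\begin{align}
\lim_{N\to\infty}\sup\frac{F_Q(\psi(T))}{N^2}
&=\begin{cases}0,&c<1,\\ 1,&c>1,\end{cases}
\label{eq:thmQ}\\
\lim_{N\to\infty}\sup|\braket{\mathrm{GHZ}|\psi(T)}|^2
&=\begin{cases}1/2,&c<2,\\ 1,&c>2.\end{cases}
\label{eq:thmG}
\end{align}
\end{theorem}

A CSS at the north pole already has GHZ fidelity $1/2$. Below $c=2$, no control improves on this value asymptotically.

Geometrically, the two thresholds correspond to two tasks. Stretching a CSS from width $N^{-1/2}$ to width of order one takes time $\ln N/(N\chi)$, and the stretched state can then be split quickly. Compressing each half back to width $N^{-1/2}$ takes the same time again.

\subsection{Scaled variables}

We write
\begin{equation}
R=\frac{N+1}{2},\qquad \mathbf S=\frac{\mathbf J}{R},\qquad \tau=\chi Rt,\qquad L=\ln N .
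\end{equation}
The generator of the evolution $U(\tau)$ is $R\,h_\tau(\mathbf S)$. Here $h_\tau$ is a symmetrically ordered polynomial of degree at most two, with twisting strength at most one. The thresholds $c=1$ and $c=2$ correspond to $\tau\simeq L/2$ and $\tau\simeq L$.

The classical flow on the unit sphere is $\dot{\mathbf m}=\nabla h\times\mathbf m$. In terms of the azimuth $\phi$ and the height $z$, it reads $\dot\phi=\partial_zh$, $\dot z=-\partial_\phi h$. Constants $C$ may change from line to line and may depend on fixed parameters, but never on $N$.

\section{Speed limits of nonlinear collective-spin dynamics}
\label{sec:lower}

In this section we fix an arbitrary control for each $N$. A rotating frame removes the linear part of $h$. We use the Heisenberg operators $\mathbf S(\tau)=U^\dagger\mathbf SU$, and $\ket n$ denotes the Dicke state with $n$ spins flipped relative to the initial CSS $\ket0$.

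\subsection{Spreading of a wave packet}

Given a classical trajectory $\mathbf m(\tau)$, put $\mathbf D(\tau)=\mathbf S(\tau)-\mathbf m(\tau)$. Let $D^{\otimes k}$ be the array of ordered products $D_{\alpha_1}\cdots D_{\alpha_k}$. A sequence of unit vectors $v$ is \emph{$\beta$-localized} about $\mathbf m$ at time $\tau$ if
\begin{equation}
\|D^{\otimes k}(\tau)v\|=O(N^{-\beta k})\quad\text{for every fixed }k .
\end{equation}
Each fixed $\ket n$ is $\frac12$-localized at time zero about the initial spin direction.

\begin{lemma}\label{lem:spread}
There is an absolute constant $C_0\ge1$ with the following property. Let $v$ be $\beta$-localized about $\mathbf m$ at time $s$, with $\beta>0$.

(a) If $|\tau-s|\le\beta L/(2C_0)$, then for all fixed $k<K$,
\begin{equation}
D^{\otimes k}(\tau)v=\sum_{l=k}^{K-1}A_{kl}D^{\otimes l}(s)v+O(N^{-\beta K/2}).
\label{eq:carleman}
\end{equation}
The numerical matrices $A_{kl}$ do not depend on $v$, and $\|A_{kl}\|\le Ce^{l|\tau-s|}$.

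(b) If $0<\beta'<\beta$ and $|\tau-s|\le(\beta-\beta')L$, then $v$ is $\beta'$-localized about $\mathbf m$ at time $\tau$.
\end{lemma}

\begin{proof}
The Heisenberg equation is quadratic, so $\dot{\mathbf D}$ equals $M\mathbf D$ plus a combination of the entries of $D^{\otimes2}$ with bounded coefficients. For $h=(\mathbf e\cdot\mathbf S)^2$,
\begin{equation}
M\mathbf D=2(\mathbf e\cdot\mathbf D)\,\mathbf e\times\mathbf m+2(\mathbf e\cdot\mathbf m)\,\mathbf e\times\mathbf D .
\end{equation}
The second term is antisymmetric. The symmetric part of the first has norm $|\mathbf e\times\mathbf m|\le1$, because $\mathbf e\perp\mathbf e\times\mathbf m$. By convexity, the symmetric part of $M$ has norm at most one for every allowed $h$.

The product rule gives the Carleman hierarchy
\begin{equation}
\frac{d}{d\tau}D^{\otimes k}=M_kD^{\otimes k}+W_kD^{\otimes(k+1)},
\end{equation}
where $M_k$ is the sum of $M$ over the $k$ indices and $\|W_k\|$ is at most $k$ times an absolute constant. Over a time $\Delta=|\tau-s|$, the propagator of $M_k$ has norm at most $e^{k\Delta}$. Iterating Duhamel's formula $K-k$ times gives the sum in Eq.~\eqref{eq:carleman}, with remainder at most $Ce^{K\Delta}\sup_{s'}\|D^{\otimes K}(s')v\|$.

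Since $\|D_\alpha\|\le2$, we have $\|D^{\otimes(K+1)}v\|\le\sqrt{12}\,\|D^{\otimes K}v\|$. Gronwall's inequality therefore bounds the remainder by $Ce^{C_0K\Delta}N^{-\beta K}$ with $C_0$ absolute. This proves (a).

With $K=2k$, part (a) shows that a short step lowers the exponent $\beta$ by at most $\Delta/L$. A fixed number of steps of length at most $\beta'L/(2C_0)$ gives (b).
\end{proof}

For $c<1$, part (b) shows that the final state is $\beta'$-localized for some $\beta'>0$. Hence $F_Q=O(N^{2-2\beta'})$, which is the first case of Eq.~\eqref{eq:thmQ}.

\subsection{Growth of commutators}

Localization can be lost at $\tau\simeq L/2$. Repeated commutators, however, remain under control until $\tau\simeq L$. We write $\ad_XO=[X,O]$.

\begin{lemma}\label{lem:comm}
For all fixed $k\ge1$ and $\eta>0$,
\begin{equation}
\big\|\ad^k_{J_\alpha(\tau)}S_{\alpha'}(0)\big\|\le C\sqrt N\,e^{k(1+\eta)\tau}.
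\end{equation}
\end{lemma}

\begin{proof}
The left side equals $\|\ad^k_{J_\alpha}O\|$ with $O=US_{\alpha'}U^\dagger$. Expand $O$ in orthonormal spherical tensors $T_{l\mu}$, and let $y_l$ be the squared Hilbert-Schmidt norm of its rank-$l$ part. Then $\sum_ly_l\le N+1$ and
\begin{equation}
\|\ad^k_{J_\alpha}O\|^2\le\mathcal M:=\sum_ll^{2k}y_l .
\end{equation}

We have $[J_z^2,T_{l\mu}]=\mu(J_zT_{l\mu}+T_{l\mu}J_z)$. The anticommutator acts as $J_z^{(1)}-J_z^{(2)}$ does on two coupled spins of equal length. It changes $l$ by $\pm1$, and its matrix element between ranks $l-1$ and $l$ has the standard modulus~\cite{Edmonds}
\begin{equation}
\sqrt{\frac{(l^2-\mu^2)(4R^2-l^2)}{4l^2-1}} .
\end{equation}
Since $|\mu|\sqrt{l^2-\mu^2}\le l^2/2$, the block of $\ad_{RS_z^2}$ between these ranks has norm at most $l^2/\sqrt{4l^2-1}\le(l+1)/2$. Rotational invariance and convexity extend the bound to every allowed $h$. Thus
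\begin{align}
\dot{\mathcal M}
&\le\sum_{l\ge1}\big[l^{2k}-(l-1)^{2k}\big]\frac{l+1}{2}\,(y_l+y_{l-1})\nonumber\\
&\le\sum_l\big[2kl^{2k}+C(l+1)^{2k-1}\big]y_l
\le2k(1+\eta)\mathcal M+CN .
\end{align}
Initially $O$ has rank one, so $\mathcal M(0)\le N+1$. Gronwall's inequality completes the proof.
\end{proof}

\subsection{Polynomial observables of one mode}

Near the initial CSS, the collective spin reduces to one oscillator. We use two theorems of Dixmier on its Weyl algebra~\cite{Dixmier}. By his Th\'eor\`eme 8.10, every automorphism is a product of affine canonical maps and shears $(\hat q,\hat p)\mapsto(\hat q,\hat p+g(\hat q))$, with $g$ a polynomial. By his Th\'eor\`eme 9.1, if every element of the algebra is annihilated by some power of $\ad_P$, then an automorphism maps $P$ to a polynomial in $\hat q$.

\begin{lemma}\label{lem:weyl}
Let $P\ne0$ be a Hermitian element of the Weyl algebra with $\ad_P^k\hat q=\ad_P^k\hat p=0$ for some $k$. Then $P$ is essentially self-adjoint on the finite combinations of Fock states, and zero is not an eigenvalue of its closure.
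\end{lemma}

\begin{proof}
We may assume that $P$ is not a scalar. By the Leibniz rule, Th\'eor\`eme 9.1 applies. Hence $P=f(Y)$, where $f$ is a nonconstant polynomial and $Y,Z$ generate the algebra with $[Y,Z]=i$.

We first make this pair Hermitian. The elements commuting with $P$ are exactly the polynomials in $Y$. They form an algebra closed under the adjoint, so $Y^\dagger$ also generates it and is affine in $Y$. Replace $Y$ by a nonconstant one of $Y+Y^\dagger$ and $i(Y-Y^\dagger)$, and rescale $Z$. Now $[Y,Z^\dagger]=i$, so $Z-Z^\dagger$ is a polynomial in $Y$. We can therefore replace $Z$ by its Hermitian part. The new polynomial $f$ is real.

Next, write the pair as a product of affine maps and shears, using as few shears as possible. Each shear then has $\deg g\ge2$. Each affine map between two shears gives the new $Y$ a nonzero $Z$ component, since the shears could otherwise be merged. By induction, $\deg Y\ge\deg Z$ before each shear. After the shear, the top-degree symbol of $Z$ is a multiple of the $(\deg g)$th power of that of $Y$.

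Consequently, in any generating canonical pair that is not affine, one top-degree symbol is a constant times a power of the other. For a Hermitian pair the constant is real. Subtracting that power lowers a degree and leaves a Hermitian generating pair. Repeating this step, we arrive at a real affine pair.

Each step is implemented by a Gaussian unitary, by $e^{ib\hat q^n}$, or by $e^{ib\hat p^n}$ with $b$ real. All of these preserve the Schwartz space. On that space, $P$ is thus unitarily equivalent to multiplication by $f(q)$, which is essentially self-adjoint and has no eigenvalues. Finite Fock combinations are dense in the Schwartz topology, so they form a core.
\end{proof}

\subsection{One branch excludes the other}

We now show that, before $\tau\simeq L$, a state that overlaps a CSS must lie entirely near that CSS.

\begin{proposition}
Fix $0<\delta<1$ and let $\tau_f=(1-\delta)L$. Suppose that $|\bra{\mathbf m_f}U(\tau_f)\ket0|\ge c_1>0$ along a sequence of values of $N$. Then, along that sequence, $\ket0$ is $\frac\delta4$-localized about $\mathbf m_f$ at time $\tau_f$.
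\end{proposition}

\begin{proof}
Set $\beta=\delta/4$ and $\ket\Phi=U(\tau_f)^\dagger\ket{\mathbf m_f}$. Let $\mathbf m$ be the trajectory that starts at the initial spin direction, and $\tilde{\mathbf m}$ the one that ends at $\mathbf m_f$. By Lemma~\ref{lem:spread}(b), each fixed $\ket n$ is $2\beta$-localized about $\mathbf m$ for $\tau\le\tau_f/2$. Likewise, $\ket\Phi$ is $2\beta$-localized about $\tilde{\mathbf m}$ for $\tau\ge\tau_f/2$.

Identify $\ket n$ with a Fock state, and extend spin operators by zero to $n>N$. Call a sequence of operators $X_N$ \emph{polynomial} if, for every $\nu$, there are an integer $d$ and Weyl-algebra elements $P_N$ of degree at most $d$, with coefficients $O(N^d)$, such that
\begin{equation}
\|(X_N-P_N)\ket n\|=O(N^{-\nu})\quad\text{for every fixed }n .
\label{eq:poly}
\end{equation}
Divide $[0,\tau_f]$ into a fixed number of equal steps of length at most $\beta L/(2C_0)$, with endpoints $\tau_i$. We prove two statements by induction on $i$.
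\begin{itemize}
\item[(P$_i$)] Every fixed monomial in the components of $\mathbf S(\tau_i)$ is polynomial.
\item[(L$_i$)] Every fixed $\ket n$ is $\beta$-localized at $\tau_i$, about $\mathbf m$ if $\tau_i\le\tau_f/2$ and about $\tilde{\mathbf m}$ otherwise.
\end{itemize}
The Holstein-Primakoff expansion gives (P$_0$). Statements (P$_i$) and (L$_i$) imply (P$_{i+1}$), by Eq.~\eqref{eq:carleman} with $K$ large. We already know (L$_i$) for $\tau_i\le\tau_f/2$. It remains to deduce (L$_i$) from (P$_i$) when $\tau_i>\tau_f/2$.

\emph{Rescaling the deviation.}
Let $D=S_\alpha(\tau_i)-\tilde m_\alpha(\tau_i)$. Fix an integer $k>1/\beta$ and any $\nu>(k+1)\beta+1$, and let $P_N$ approximate $D$ as in Eq.~\eqref{eq:poly}. An element of bounded degree is determined by finitely many Fock matrix elements. The coefficients of $P_N-P_N^\dagger$ are therefore $O(N^{-\nu})$, and we may take $P_N$ Hermitian. Let $\lambda_N$ be the largest modulus of its normally ordered coefficients. We claim that
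\begin{equation}
\lambda_N<N^{-\beta}\quad\text{for all large }N .
\label{eq:claim}
\end{equation}
Otherwise, there is a subsequence on which $\lambda_N\ge N^{-\beta}$ and $P_N/\lambda_N$ converges to a Hermitian element $P\ne0$. The operators $G_N=D/\lambda_N$ then satisfy $\|G_N\|\le2N^\beta$ and $G_N\ket n\to P\ket n$.

\emph{The limit has no weight at zero.}
Let $X_N$ be $\sqrt R$ times either transverse component of $\mathbf S(0)$. It changes $n$ by $\pm1$, and its matrix elements converge to those of $\hat q$ or $\hat p$. Since $\ad_{G_N}=(R\lambda_N)^{-1}\ad_{J_\alpha(\tau_i)}$, Lemma~\ref{lem:comm} with $\eta=\delta/2$ gives
\begin{equation}
\|\ad^k_{G_N}X_N\|\le CN\big(N^{\beta-1}N^{1-\delta/2}\big)^k=CN^{1-k\beta}\to0 .
\end{equation}
Apply this commutator to $\ket n$, and replace each $G_N$ by $P_N/\lambda_N$, working from the right. The total error is $O(N^{(k+1)\beta+1-\nu})$, which tends to zero. Hence $\ad_P^k\hat q=\ad_P^k\hat p=0$, and Lemma~\ref{lem:weyl} applies.

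Convergence on a core implies strong resolvent convergence, and hence strong convergence of bounded continuous functions (Theorems VIII.25 and VIII.20 of Ref.~\cite{RS}). The spectral distribution of $G_N$ in $\ket0$ thus converges weakly to that of $P$. By Lemma~\ref{lem:weyl}, the limit has no atom at zero.

\emph{The overlap forces weight at zero.}
Localization of $\ket\Phi$ gives $\|G_N\ket\Phi\|=O(N^{\beta-2\beta})\to0$. Let $\Pi$ be the spectral projector of $G_N$ on $[-r,r]$, for any fixed $r>0$. Then $\|(1-\Pi)\ket\Phi\|\to0$, and so
\begin{equation}
\|\Pi\ket0\|\ge|\bra\Phi\Pi\ket0|\ge c_1-o(1).
\end{equation}
The limiting distribution gives weight at least $c_1^2$ to every closed interval $[-r,r]$. It therefore has an atom at zero. This contradiction proves Eq.~\eqref{eq:claim}.

The claim holds for each component of $\mathbf D$ and for arbitrarily large $\nu$. Take $\nu\ge\beta l$ and replace the factors in $D^{\otimes l}\ket n$ by their approximants, again from the right. This gives $\|D^{\otimes l}\ket n\|=O(N^{-\beta l})$, which is (L$_i$).
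\end{proof}

For $c<2$, we can add idle time so that the duration is $(1-\delta)L$ with $\delta$ fixed. Let $c_\pm$ be the amplitudes of the two GHZ branches. If $|c_+|$ stays bounded away from zero along a subsequence, the proposition gives $\|(1-\mathbf m_f\cdot\mathbf S)\psi(T)\|\to0$, where $\mathbf m_f$ is the direction of that branch. The opposite branch is an eigenvector of $1-\mathbf m_f\cdot\mathbf S$ with eigenvalue tending to $2$, so $c_-\to0$. It follows that $c_+c_-\to0$ and
\begin{equation}
|\braket{\mathrm{GHZ}|\psi(T)}|^2\le\tfrac12(|c_+|+|c_-|)^2\le\tfrac12+o(1).
\end{equation}
The sequence of controls was arbitrary, so this proves the first case of Eq.~\eqref{eq:thmG}.

\section{GHZ state generation at the speed limit}
\label{sec:upper}

Our sequence stretches the CSS along the equator, splits it into two packets, and compresses them. Refocusing by a relative quarter turn followed by TAT is an idea of Yin~\cite{Yin1}. Splitting by an effective cubic interaction is due to Zhang, Hu, and Liu~\cite{ZHL}. The difficulty is accuracy. Bending the equator by $\Delta z$ produces phase errors of order $N\Delta z$, so both operations must be accurate to $o(1/N)$ while using only a small fraction of the time.

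\subsection{Wave packets on the equator}

Represent the Dicke state $\ket{j,m}$ by $e^{im\phi}/\sqrt{2\pi}$, in the space of functions with $\psi(\phi+2\pi)=(-1)^N\psi(\phi)$. The spin operators are exactly
\begin{equation}
S_z=-\frac iR\partial_\phi,\qquad
S_x\pm iS_y=e^{\pm i\phi/2}\varrho(S_z)e^{\pm i\phi/2},\qquad
\varrho(z)=\sqrt{\max(1-z^2,0)} .
\label{eq:rotor}
\end{equation}
They preserve the physical subspace $|m|\le N/2$ and its complement. A \emph{packet} is a smooth normalized function supported in an arc and extended by the above rule. All functions used below lie within $o(1)$ of the physical subspace. An increasing map $\kappa$ of angles acts unitarily by
\begin{equation}
(\kappa_*\psi)(\kappa(\phi))=\psi(\phi)/\sqrt{\kappa'(\phi)} .
\end{equation}
Errors in states are measured in norm, and $\|h\|$ is the largest modulus of a coefficient of $h$.

\begin{lemma}\label{lem:wkb}
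There are absolute constants $p$ and $\gamma>0$ with the following property. Let $\psi$ be a packet on an arc $I$ with $\|\psi\|_{C^p}=O(N^\gamma)$, and let $\int\|h_\tau\|d\tau\le\gamma L$. Let $\Gamma$ be the graph over $I$ of a function with bounded $C^p$ norm. Suppose that the classical flow carries $\Gamma$ through graphs with $|z|\le1/2$ and $|dz/d\phi|\le1$, and that the initial and final graphs lie in $|z|=o(1/N)$. Then
\begin{equation}
U\psi=e^{i\omega}\kappa_*\psi+o(1),
\end{equation}
where $\omega$ is a real constant and $\kappa$ sends initial to final azimuths along $\Gamma$.
\end{lemma}

\begin{proof}
This is the WKB construction~\cite{Zworski}, with the growth of constants tracked. Write the moving graph as $z=\Sigma'_\tau(\phi)$, where $\partial_\tau\Sigma+h(\phi,\Sigma')=0$. Let $V=\partial_zh(\phi,\Sigma')$, and transport the packet by $\partial_\tau\psi+V\psi'+\frac12V'\psi=0$. We have
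\begin{equation}
h(\mathbf S)\,\psi e^{iR\Sigma}
=e^{iR\Sigma}\Big[h(\phi,\Sigma')\psi-\frac iR\big(V\psi'+\tfrac12V'\psi\big)\Big]+O\big(R^{-2}\|h\|\mathcal B\big),
\label{eq:wkb}
\end{equation}
where $\mathcal B$ is a fixed polynomial in the $C^p$ norms of $\psi$ and $\Sigma'$, for a fixed $p$.

To obtain Eq.~\eqref{eq:wkb}, note that the Fourier components with $|m|>3R/4$ contribute only to the remainder, by integration by parts. We may thus replace $\varrho$ by a smooth, compactly supported function. Then $\varrho(S_z)$ is a superposition of translations by $u/R$ with a rapidly decaying weight in $u$. Taylor expansion gives the formula for the operators in Eq.~\eqref{eq:rotor}. Applying it twice gives the formula for their symmetrized products.

By Gronwall's inequality, the derivatives of the classical flow and its inverse, up to order $p+1$, are $O(N^{C\gamma})$. The slope condition gives the same bound for the map of azimuths and its inverse. Hence $\mathcal B=O(N^{C\gamma})$ with $C$ absolute. By Duhamel's formula, $\psi e^{iR\Sigma}$ solves the Schr\"odinger equation up to an error $O(LN^{C\gamma-1})$, which vanishes for small $\gamma$. At both ends, $R\Sigma$ is constant up to $o(1)$.
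\end{proof}

\subsection{Stretching by two-axis twisting}

A CSS is too narrow for Lemma~\ref{lem:wkb}, but TAT can be treated directly. A related continuum estimate appears in Ref.~\cite{Shou}. For $0<w\le1$, define
\begin{equation}
g_w(\phi)=\frac{(\pi w^2)^{-1/4}}{\cos(\phi/2)}\exp\Big[-\frac{2\tan^2(\phi/2)}{w^2}\Big],\qquad|\phi|<\pi .
\end{equation}
The Gaussian limit of the binomial distribution gives $\ket{+x}=g_{R^{-1/2}}+o(1)$.

Take $h=yz$, which has twisting strength one. If $\varrho$ is replaced by $1$, its generator becomes $-i(\sin\phi\,\partial_\phi+\frac12\cos\phi)$. This operator transports functions along $\dot\phi=\sin\phi$. It multiplies $\tan(\phi/2)$ by $e^\tau$, and so maps $g_w$ exactly to $g_{we^\tau}$.

Since $|1-\varrho(z)|\le z^2$, the two generators differ on $g_w$ by at most $CR^{-2}\|g_w\|_{H^3}\le CR^{-2}w^{-3}$. Integrating over time, we find
\begin{equation}
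U_{yz}(\tau)\,g_w=g_{we^\tau}+O(N^{-1/2})
\qquad\text{if }w,\,we^\tau\in[R^{-1/2},1].
\label{eq:tat}
\end{equation}
Negative values of $\tau$ are realized by $h=-yz$.

For later use, fix a tolerance $\eta>0$. Choose a normalized, smooth, compactly supported function $B\ge0$ within $\eta$ of $\pi^{-1/4}e^{-\phi^2/2}$. The packets $B_w(\phi)=w^{-1/2}B(\phi/w)$ then satisfy $\|B_w-g_w\|\le2\eta$ for small $w$.

\subsection{A modulated pulse that restores the equator}

Consider the pulse
\begin{equation}
h\,d\tau=\epsilon(s)\big[z^2\cos(s+\theta)-y^2\sin(s+\theta)\big]ds,
\qquad\epsilon(s)=\epsilon_0\operatorname{sech}\frac{s}{8L},
\label{eq:pulse}
\end{equation}
with $s\in\mathbb R$ and $d\tau=2\epsilon\,ds$. Its twisting strength is below one, and its duration is $16\pi\epsilon_0L$. The tails cost almost no time because they are traversed quickly. Cutting them at $|s|=16L^2$ changes the evolution operator by $o(1)$.

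\begin{lemma}\label{lem:pulse}
(a) Let $\epsilon_0^2=b/(16L)$, where $b>0$ is fixed and below an absolute constant. The pulse maps each fixed packet $\psi$ to $e^{i\omega}\kappa_*\psi+o(1)$, where $\kappa$ is the time-$b$ flow of $\dot\phi=-\sin2\phi$.

(b) Let $\epsilon_0$ and $w$ be fixed and sufficiently small. The pulse maps $B_w$ to $e^{i\omega}B_{w_1}+O(w)+o(1)$, where
\begin{equation}
C^{-1}N^{-C\epsilon_0^2}\le w_1/w\le2N^{-16\epsilon_0^2}.
\label{eq:w1}
\end{equation}
Here $C$ is absolute, and the constant in $O(w)$ depends only on $B$.
\end{lemma}

\begin{proof}
\emph{Averaging.}
With $\sigma=s+\theta$, the classical equation is $d(\phi,z)/ds=\epsilon X$, where
\begin{equation}
X=X_1\cos\sigma+X_2\sin\sigma,\qquad
X_1=(2z,\,0),\qquad
X_2=\big(2z\sin^2\phi,\,(1-z^2)\sin2\phi\big).
\end{equation}
Let $\xi_1=X_1\sin\sigma-X_2\cos\sigma$. The mean of $(\xi_1\cdot\nabla)X$ over $\sigma$ is
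\begin{equation}
\bar X=\big(-(1-3z^2)\sin2\phi,\ 2z(1-z^2)\cos2\phi\big),
\end{equation}
which is the vector field of the cubic Hamiltonian $-2xyz$. Let $\xi_2$ be the antiderivative in $\sigma$, with zero mean, of $(\xi_1\cdot\nabla)X-\bar X$. The substitution $(\phi,z)=v+\epsilon\xi_1(v,\sigma)+\epsilon^2\xi_2(v,\sigma)$ gives
\begin{equation}
\frac{dv}{ds}=\epsilon^2\bar X(v)+O(|\epsilon|^3+|\epsilon'|).
\label{eq:avg}
\end{equation}
This holds on $|\mathrm{Im}\,v_1|\le1$, $|v_2|\le1/2$, for any small complex envelope. The remainder is holomorphic in $v$ and vanishes at $v=0$. The substitution is the identity at $s=\pm\infty$.

We will also use the shifted envelopes $\epsilon(s-u)$ with $|\mathrm{Im}\,u|<\pi L$. Their argument is at most $\pi/8$ in modulus, and they satisfy
\begin{equation}
\mathrm{Re}\,\epsilon^2\ge\tfrac12|\epsilon|^2,\qquad
\sup|\epsilon|+\int|\epsilon'|\,ds\le C\epsilon_0,\qquad
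\int|\epsilon|^2ds\le C\epsilon_0^2L .
\label{eq:env}
\end{equation}

\emph{Cancellation of the bending.}
In each case below we fix the initial azimuth $\phi_0$ and set $z=0$ at one end of the pulse. Let $\zeta(\theta,u)$ be the value of $z$ at the other end. Suppose that $\zeta$ is uniformly bounded, continuous in $\theta$, and holomorphic in $u$ on the strip.

Translation of $s$ gives $\zeta(\theta,u)=\zeta(\theta+u,0)$ for real $u$. The Fourier coefficients in $\theta$ therefore obey $\zeta_n(u)=e^{inu}\zeta_n(0)$, and this identity extends to the whole strip. Boundedness then gives $|\zeta_n(0)|\le Ce^{-\pi L|n|}$. Moreover, the reflection $z\to-z$ is equivalent to $\theta\to\theta+\pi$. Thus $\zeta(\theta+\pi,0)=-\zeta(\theta,0)$, and $\zeta_0(0)=0$. Summing the series yields
\begin{equation}
\zeta(\theta,0)=O(N^{-3}).
\label{eq:flat}
\end{equation}
This is a form of the exponential accuracy of analytic averaging~\cite{Neishtadt}, combined here with a reflection symmetry.

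\emph{Case (a).}
Start at $(\phi_0,0)$ with $|\mathrm{Im}\,\phi_0|\le1/2$. By Eqs.~\eqref{eq:avg} and \eqref{eq:env}, $v$ moves by at most $Cb+O(L^{-1/2})$. For small $b$ it stays in the domain for every $u$ in the strip, so Eq.~\eqref{eq:flat} applies to the final height.

For $u=0$, we have $\int\epsilon^2ds=b$, and the remainder in Eq.~\eqref{eq:avg} integrates to $O(L^{-1/2})$. The trajectory therefore stays within $O(L^{-1/2})$ of that of $\epsilon^2\bar X$, which has $z=0$ and $d\phi/ds=-\epsilon^2\sin2\phi$. Cauchy's estimates give the same accuracy for all derivatives in $\phi_0$. Lemma~\ref{lem:wkb} now proves (a).

\emph{Case (b).}
On the polydisc $|v_1|,|v_2|\le2r$, write Eq.~\eqref{eq:avg} as
\begin{equation}
v_1'=-2\epsilon^2v_1+E_1,\qquad v_2'=2\epsilon^2v_2+E_2 .
\end{equation}
Here $E$ vanishes at $v=0$ and has Lipschitz constant at most $C[(r^2+\epsilon_0)|\epsilon|^2+|\epsilon'|]$. Impose $v_1(-\infty)=\phi_0$ and $v_2(+\infty)=0$, with $\phi_0$ complex and $|\phi_0|<r$. With $\Lambda(s)=2\int_{-\infty}^s\epsilon^2$, the problem becomes
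\begin{align}
v_1(s)&=e^{-\Lambda(s)}\phi_0+\int_{-\infty}^se^{\Lambda(s')-\Lambda(s)}E_1\,ds',\nonumber\\
v_2(s)&=-\int_s^\infty e^{\Lambda(s)-\Lambda(s')}E_2\,ds' .
\label{eq:bvp}
\end{align}
Use the norm $\sup_se^{\mathrm{Re}\Lambda(s)/2}\max_i|v_i(s)|$. By Eq.~\eqref{eq:env}, the right side has Lipschitz constant at most $C(r^2+\epsilon_0)$. Fix an absolute $r\le1/8$, and take $\epsilon_0$ small, so that this constant is at most $1/10$.

There is then a unique solution in the ball of radius $2r$, and its norm is at most $2|\phi_0|$. It is holomorphic in $\phi_0$ and $u$, as a uniform limit of holomorphic iterates. Equation~\eqref{eq:flat} thus applies to the initial height $v_2(-\infty)$. By Cauchy's estimates, the same bound holds for its derivatives on $|\phi_0|\le r/2$. We have found a graph $\Gamma$ within $O(N^{-3})$ of the equator that the pulse carries exactly into the equator.

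Now set $u=0$, and let $\delta v=\partial v/\partial\phi_0$. This solves the linearized equation and never vanishes. The same contraction estimate on $[s,\infty)$ gives $|\delta v_2(s)|\le|\delta v_1(s)|/9$. For real $\phi_0$ and small $\epsilon_0$, the moving curve is therefore a graph of slope at most one in the original variables. Lemma~\ref{lem:wkb} applies, with $\kappa(\phi_0)=v_1(+\infty)$.

Since $\Lambda(\infty)=32\epsilon_0^2L$, the weighted bound gives $\kappa(0)=0$ and $\kappa'(0)\le2N^{-16\epsilon_0^2}$. Gronwall's inequality for $\delta v$ gives $\kappa'(0)\ge C^{-1}N^{-C\epsilon_0^2}$. Finally, $\kappa$ is injective on the disc $|\phi_0|<r$, because two trajectories with the same endpoint coincide. The Koebe distortion theorem for univalent functions~\cite{Duren} then gives $\kappa'(\phi)/\kappa'(0)=1+O(|\phi|/r)$ on $|\phi|\le r/2$, with an absolute constant. Hence $\kappa_*B_w=B_{w_1}+O(w)$ with $w_1=\kappa'(0)w$.
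\end{proof}

\subsection{Relative rotation of the two packets}

TAT compresses along perpendicular directions at $+x$ and $-x$. One packet must therefore be turned by $\pi/2$ relative to the other. Once the packets are as narrow as in Eq.~\eqref{eq:w1}, it is enough to control finitely many Taylor coefficients. We write $\mathcal R_\alpha(\vartheta)$ for the rotation by $\vartheta$ about the axis $\alpha$.

\begin{lemma}\label{lem:jets}
For each $k$, there is a finite product of classical flows of $\pm x$, $\pm x^2$, $\pm\frac12(y^2-z^2)$, and $\pm yz$ that agrees through Taylor order $k$ with the identity at $+x$ and with $\mathcal R_x(\pi/2)$ at $-x$.
\end{lemma}

\begin{proof}
Use the canonical coordinates $(\vartheta,x)$ with $y+iz=\sqrt q\,e^{i\vartheta}$ and $q=1-x^2$. Then $y^2-z^2=q\cos2\vartheta$ and $2yz=q\sin2\vartheta$. If a polynomial $K(x)$ lies in the Lie algebra generated under Poisson brackets, then so do $K'q\sin2\vartheta$ and $K'q\cos2\vartheta$. The algebra therefore also contains
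\begin{equation}
\{K'q\sin2\vartheta,\,q\cos2\vartheta\}-\{K'q\cos2\vartheta,\,q\sin2\vartheta\}=2(K'q^2)' .
\end{equation}
This operation raises the degree by two. Starting from $x$ and $x^2$, we obtain every polynomial in $x$, up to a constant.

The unit-time flow of $K(x)$ rotates each circle of constant $x$ by the angle $K'(x)$. Choose $K$ by Hermite interpolation so that $K'$ has a zero of order $k$ at $x=1$ and $K'-\pi/2$ has a zero of order $k$ at $x=-1$. This flow has the required Taylor expansions.

All the generating flows fix $\pm x$. Their pairs of Taylor expansions through order $k$ form one-parameter subgroups of a finite-dimensional Lie group. By the Chow-Rashevskii theorem~\cite{AS}, finite products of these subgroups fill the connected subgroup whose Lie algebra they generate. That subgroup contains the expansions of the flow of $K$.
\end{proof}

\subsection{The complete sequence}

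Given $\eta$ and $B$, choose $w\le\eta$ so small that the term $O(w)$ in Lemma~\ref{lem:pulse}(b) is at most $\eta$. Then fix $\epsilon_0$ as small as desired, and let $N\to\infty$. Overall phases are omitted.

\emph{Stage 1: stretching.}
Apply $h=yz$ to $\ket{+x}$ for a time $\frac12\ln R$. By Eq.~\eqref{eq:tat}, the result is $g_1+o(1)$.

\emph{Stage 2: splitting.}
The target of this stage is
\begin{equation}
\psi_2(\phi)=\frac{B_w(\phi)+B_w(\phi-\pi)}{\sqrt2},\qquad-\frac\pi2<\phi<\frac{3\pi}2 .
\label{eq:psi2}
\end{equation}
Approximate $g_1$ and $\psi_2$ in norm by smooth, strictly positive, normalized functions on the circle. Matching their cumulative probabilities defines a circle diffeomorphism, with $\kappa(-\pi)=-\pi/2$, such that $\|\kappa_*g_1-\psi_2\|\le\eta$.

The fields $\partial_\phi$, $\sin\phi\,\partial_\phi$, and $\sin2\phi\,\partial_\phi$ generate all trigonometric polynomial fields, because $[e^{im\phi}\partial_\phi,e^{in\phi}\partial_\phi]=i(n-m)e^{i(m+n)\phi}\partial_\phi$. By the product and commutator formulas, finite products of their flows approximate the flow of any smooth field in $C^1$. Since $\kappa$ is the endpoint of a smooth time-dependent flow, we may take it to be such a product, at the cost of another error $\eta$. This product does not depend on $N$.

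Replace $g_1$ by a packet within distance $\eta$. The first field is a rotation. The second is realized by $h=\pm yz$, which preserves the equator, so that Lemma~\ref{lem:wkb} applies. The third is realized by repeating the pulse of Lemma~\ref{lem:pulse}(a), and its sign is reversed by conjugating with $\mathcal R_z(\pi/2)$. We obtain $\psi_2+O(\eta)+o(1)$ in a time $O(\sqrt L)$.

On this state, $S_x$ acts as $\cos\phi$ up to $o(1)$. The distribution $\psi_2^2$ has $\langle\cos\phi\rangle=0$ and, for small $w$, $\langle\cos^2\phi\rangle\ge1-\eta$. A global rotation therefore gives $F_Q/N^2\ge1-O(\eta)-o(1)$ at time $L/2+O(\sqrt L)$. Since $\eta$ is arbitrary, the second case of Eq.~\eqref{eq:thmQ} follows.

\emph{Stage 3: narrowing.}
Apply the pulse of Lemma~\ref{lem:pulse}(b). It commutes with $\mathcal R_z(\pi)$, so it reduces both packets to the width $w_1$. Its duration is $16\pi\epsilon_0L$.

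\emph{Stage 4: relative rotation.}
Choose $k$ with $16\epsilon_0^2k\ge2$, and apply the sequence of Lemma~\ref{lem:jets}. Its duration does not depend on $N$.

By linearity, we may treat the packets separately. For each one, use a frame that rotates about $x$ and keeps the moving curve horizontal at the center of the packet. The Hamiltonian in this frame still has degree at most two and is independent of $N$. A short fixed arc therefore remains a graph of slope at most one. On the support of the packet, the final graph has height $O(w_1^{k+1})=o(1/N)$, and the map of azimuths has derivative $1+O(w_1)$. For small $\epsilon_0$, Eq.~\eqref{eq:w1} gives $\|B_{w_1}\|_{C^p}=O(N^\gamma)$.

By Lemma~\ref{lem:wkb}, each packet is unchanged in its own frame, up to a phase and an error $o(1)$. In the laboratory frame, the state is
\begin{equation}
\frac{g_{w_1}+e^{i\omega}\mathcal R\,g_{w_1}}{\sqrt2}+O(\eta)+o(1),
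\qquad\mathcal R=\mathcal R_x(\pi/2)\mathcal R_z(\pi).
\end{equation}

\emph{Stage 5: refocusing.}
The rotation $\mathcal R$ maps $(x,y,z)$ to $(-x,-z,-y)$, so it commutes with the evolution under $yz$. Apply $h=-yz$ for a time $\ln(w_1\sqrt R)\le\frac12\ln R$. By Eq.~\eqref{eq:tat}, the result is
\begin{equation}
\frac{\ket{+x}+e^{i\omega'}\ket{-x}}{\sqrt2}+O(\eta)+o(1).
\end{equation}
A rotation about $x$ removes the relative phase, and a second rotation brings the branches to the poles.

The total duration is at most
\begin{equation}
(1+16\pi\epsilon_0)L+O(\sqrt L).
\end{equation}
Both $\eta$ and $\epsilon_0$ can be arbitrarily small. This proves the second case of Eq.~\eqref{eq:thmG} and completes the proof of the theorem.

\section{Application to quantum sensing}
\label{sec:sensing}

\subsection{Heisenberg limit without a GHZ state}

The state in Eq.~\eqref{eq:psi2} already gives a quantum Cram\'er-Rao bound of $\Delta\theta\simeq1/N$. Stages 3 to 5 double the preparation time and add nothing to the QFI at leading order. They matter when the GHZ state itself is required. In particular, for $1<c<2$, a probe can saturate the Heisenberg limit although its GHZ fidelity cannot exceed that of a product state by any fixed amount.

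\subsection{Twisting of fixed sign}

Suppose that only $H=\chi J_z^2+\bm\Omega(t)\cdot\mathbf J$ is available, with $\chi>0$ fixed. Rapid changes of axis then realize any positive semidefinite coefficient matrix of trace $\chi$, as in Ref.~\cite{Liu}. After subtracting its smallest eigenvalue, a matrix of twisting strength $\chi$ has trace at most $2\chi$. For TAT the trace is $3\chi/2$. Stages 1 and 5 are thus slowed by a factor $3/2$, and the other stages by at most $2$.

The speed limit of Sec.~\ref{sec:lower} still applies. With OAT of fixed sign and global pulses, the best GHZ fidelity therefore tends to $1/2$ for $c<2$ and to $1$ for $c>3$.

\subsection{Dephasing during preparation}

Add independent dephasing $\Gamma_\phi\sum_i(\sigma_z^{(i)}\rho\,\sigma_z^{(i)}-\rho)$ to the dynamics. The trajectory without jumps has probability $e^{-N\Gamma_\phi T}$ and follows the ideal evolution. For $c>2$, our sequence therefore has
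\begin{equation}
\bra{\mathrm{GHZ}}\rho(T)\ket{\mathrm{GHZ}}\ge(1-o(1))\,N^{-c\Gamma_\phi/\chi}.
\end{equation}
The fidelity tends to one if $\Gamma_\phi\ll\chi/\ln N$. At the OAT time $\pi/(2\chi)$, the same estimate requires $\Gamma_\phi\ll\chi/N$.

\section{Comparison of protocols}

Reference~\cite{Shou} bounds each two-qubit Pauli coefficient by one. All Hamiltonians in Eq.~\eqref{eq:H} with $\chi=4$ meet this bound, once the spectrum of $\chi_{\alpha\alpha'}$ is centered at zero. The TAT generator of Ref.~\cite{Shou} also has twisting strength $4$.

That protocol applies a separation step and its inverse to a register of $M<N$ spins, with $M=\Theta(N)$. Each application contains TAT of duration $(\frac34-o(1))\ln M/M$. These steps alone take at least $(\frac32-o(1))\ln N/N$, whereas our whole sequence takes $(\frac12+o(1))\ln N/N$. Table~\ref{tab:1} collects the comparison. References~\cite{Yin1,Shou} also encode an unknown qubit, a task that we do not address.

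\begin{table}[h]
\caption{GHZ preparation with two-body interactions.}
\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{llll}
Protocol & Control & Duration $\chi T$ & GHZ fidelity\\
\colrule
OAT \cite{APS,MS,Ho} & Global & $\pi/2$ & Exactly one\\
Optimized field \cite{WL} & Global, bounded field & $4.7N^{-2/3}$ & High, numerical\\
Cubic Floquet drive \cite{ZHL} & Global & $O(\ln N/N)$ & GHZ-like states\\
Yin \cite{Yin1} & Control qubit, one register & $O(\ln^2N/N)$ & High, numerical\\
Shou \textit{et al.} \cite{Shou} & Control qubit, two registers & $O(\ln N/N)$, constant $\ge6$ & $1-o(1)$, proved\\
This work & Global & $(2+o(1))\ln N/N$, optimal & $1-o(1)$, proved\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Limitations}

The theorem is asymptotic and gives no rate of convergence. The finite products in Stages 2 and 4 are shown to exist but are not optimized, and their cost may dominate at present experimental sizes. The sequence also assumes accurate knowledge of $N$ and fast, precise rotations.

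Uniform coupling is assumed throughout. Disordered dipolar ensembles would first need an engineered collective interaction. The lower bound uses the fact that the symmetric sector contains a single mode, and we do not claim it for separately addressed spins. We also leave open the behavior at exactly $c=1$ and $c=2$, and the GHZ threshold for twisting of fixed sign within the range $2\le c\le3$.

\section{Summary}

Quadratic collective interactions and global rotations prepare a GHZ state in time $(2+o(1))\ln N/(N\chi)$. For any smaller constant, the fidelity is asymptotically at most $1/2$. The Heisenberg limit of the QFI has its own sharp threshold at half this time.

The speed limit follows because, before the second threshold, a finite overlap with one CSS forces the entire state to lie near it. The matching sequence uses a modulated pulse that reshapes the state along the equator while leaving its phase flat. Finding short versions of this sequence at moderate $N$ is a natural next step toward experiments.

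\subsection*{Recommended / Further reading}

Reference~\cite{Ho} introduces collective-spin sensing in solids. References~\cite{Munoz,Opatrny} describe the phase-space geometry of twisting, and Refs.~\cite{Yin1,Shou} treat fast GHZ encoding.

\end{document}
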